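\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}

\begin{document}
\title{An asymptotically sharp connectivity condition for Hamiltonicity in $K_{1,r+1}$-free graphs of large minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jackson and Wormald asked whether every $(r+1)$-connected graph with no induced $K_{1,r+1}$ is Hamiltonian for $r\ge3$. We show that their bound is asymptotically correct when the minimum degree is large in terms of $r$ alone. For all sufficiently large $r$, every $K_{1,r+1}$-free graph with connectivity at least $r+r^{0.98}$ and minimum degree at least $2^{8r}$ is Hamilton-connected. For line graphs of hypergraphs of rank $r$, minimum degree $2r^2$ suffices. Connectivity $r-1$ does not suffice in either class, however large the minimum degree is.
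\end{abstract}

\section{Introduction}

Graphs are finite and simple, while multigraphs may have loops and parallel edges. A graph is \emph{$K_{1,r+1}$-free} if no vertex has $r+1$ pairwise nonadjacent neighbors. It is \emph{Hamilton-connected} if any two vertices are the ends of a Hamilton path. We write $\kappa(G)$ for the connectivity and $\delta(G)$ for the minimum degree.

Thomassen~\cite{T} conjectured that $4$-connected line graphs are Hamiltonian, and Matthews and Sumner~\cite{MS} conjectured the same for claw-free graphs. Ryj\'a\v cek~\cite{R} showed that the two conjectures are equivalent. The strongest general result towards them combines connectivity with a degree condition: Kaiser and Vr\'ana~\cite{KV1} proved that $5$-connected claw-free graphs of minimum degree at least $6$ are Hamiltonian.

An \emph{$r$-hypergraph} has hyperedges of size at most $r$, with repetitions allowed. Its \emph{line graph} is the intersection graph of its hyperedges, and is $K_{1,r+1}$-free. The analogues of the above conjectures for $r\ge3$ are the following.

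\begin{problem}\label{prob}
{\rm(i) (Jackson and Wormald~\cite{JW})} For $r\ge3$, is every $(r+1)$-connected $K_{1,r+1}$-free graph Hamiltonian?

{\rm(ii) (Chen and Schelp~\cite{CS})} Is every $2r$-connected $K_{1,r+1}$-free graph Hamiltonian?

{\rm(iii) (Gu, Lai and Song~\cite{GLS})} Is every $2r$-connected line graph of an $r$-hypergraph Hamiltonian?
\end{problem}

Chen and Schelp noted that a positive answer to (ii) would follow from the since refuted conjecture that $2$-tough graphs are Hamiltonian. Gu, Lai and Song conjectured a positive answer to (iii).

For line graphs of $3$-hypergraphs, Kaiser and Vr\'ana~\cite{KV2} proved that connectivity $52$ suffices. Ozeki and Zhang~\cite{OZ} determined the large nonhamiltonian $3$-connected graphs in this class with order $n$ and minimum degree at least $(n+5)/10$. For general $r$, a recent preprint~\cite{Tough} proves Chv\'atal's toughness conjecture with the constant $10^{29}$. It follows that connectivity $10^{29}r$ suffices for $K_{1,r+1}$-free graphs.

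We determine the required connectivity asymptotically, under a degree condition that does not depend on the order of the graph.

\begin{theorem}\label{main}
There is an integer $r_0$ with the following property. Let $r\ge r_0$, and let $G$ be a graph with $\kappa(G)\ge r+r^{0.98}$ such that either

{\rm(i)} $G$ is $K_{1,r+1}$-free and $\delta(G)\ge2^{8r}$, or

{\rm(ii)} $G$ is the line graph of an $r$-hypergraph and $\delta(G)\ge2r^2$.

\noindent Then $G$ is Hamilton-connected.
\end{theorem}

The leading term $r$ is best possible. Take $r-1$ copies of an $r$-element hyperedge, and add many singleton hyperedges at each of its vertices. The line graph is $(r-1)$-connected and has arbitrarily large minimum degree. It is nonhamiltonian, because deleting $r-1$ vertices leaves $r$ components.

Thus, for large $r$ and under the stated degree conditions, the answers to Problem~\ref{prob}(ii) and (iii) are positive, and the bound in Problem~\ref{prob}(i) is asymptotically correct. We do not remove the degree conditions or obtain the exact value $r+1$. For small $r$, the theorem gives only the bounds for $r_0$.

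No extension of Ryj\'a\v cek's closure is known that reduces $K_{1,r+1}$-free graphs to line graphs of hypergraphs~\cite{KV2}. Our substitute is Lemma~\ref{weights}, which gives an edge weighting that retains the connectivity between large cliques and has weighted degree at most $r$. We then merge the cliques in stages and reserve paths for all stages at once.

Several ingredients have precedents. Lemma~\ref{weights} is a splitting-off argument in the spirit of~\cite{BBM}. The merging follows Catlin's reduction method~\cite{C} and Mader's method for finding highly connected subgraphs~\cite{M}. The use of two spanning trees is due to Jaeger~\cite{J}, and the idea of correcting parity by rerouting an already used hyperedge comes from~\cite{KV1}. Topological Hall-type theorems were applied to Hamiltonicity by Kabela and Kaiser~\cite{KK}. We do not use~\cite{Tough}.

Section~2 contains the reductions and tools, and Section~3 contains the proof of Theorem~\ref{main}.

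\section{Weightings and reductions}

We first reduce both cases to graphs that are partitioned into large cliques.

\begin{lemma}\label{cliques}
Let $r\ge4$.

{\rm(a)} A graph satisfying (i) of Theorem~\ref{main} has a vertex partition into cliques of order at least $2r$.

{\rm(b)} If $G$ satisfies (ii), then there is a $K_{1,r+1}$-free graph $G^+$ with such a partition such that $\kappa(G^+)\ge\min\{\kappa(G),2r\}$, and $G$ is Hamilton-connected if $G^+$ is.
\end{lemma}

\begin{proof}
(a) Let $R$ be the Ramsey number $R(4r,r+1)$. Then $R\le(5e)^r$, so $\delta(G)\ge2R^2+R$. Any $R$ neighbors of a vertex contain a $K_{4r}$. Take a maximal family of disjoint copies of $K_{4r}$, and let $Y$ be the set of uncovered vertices. Every vertex has fewer than $R$ neighbors in $Y$.

Let each $y\in Y$ send weight $1/(2R)$ to each of $2R^2$ covered neighbors. Each covered vertex receives at most $1/2$, and each clique at most $2r$. By the integrality of flows, we can give each $y\in Y$ its own set of $R$ covered neighbors, so that these sets are disjoint and together use at most $2r$ vertices of each clique. Form a new clique from $y$ and a $K_{4r}$ in its set. Each old clique keeps at least $2r$ vertices.

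(b) Every hyperedge contains a vertex of degree at least $2r$. At each such vertex add $2r$ singleton hyperedges, and let $G^+$ be the new line graph. Assigning each hyperedge to one of its vertices of degree at least $2r$ gives the partition. Each new vertex of $G^+$ has at least $2r$ neighbors in $G$, which gives the connectivity bound. The neighborhood of a new vertex is a clique, so the new vertices can be deleted from any Hamilton path with both ends in $G$.
\end{proof}

Given a partition of a graph into cliques, a \emph{link} is a path with at least two vertices. We regard it as an edge, possibly a loop, joining the cliques that contain its ends.

\begin{lemma}\label{links}
Let $a,b$ be distinct vertices of a graph $G$, and let $G-\{a,b\}$ be partitioned into cliques. Suppose that $a$ is adjacent to all of the clique $Q_a$, and $b$ to all of the clique $Q_b$. If some vertex-disjoint links in $G-\{a,b\}$ form a connected multigraph on the cliques whose set of odd-degree vertices is $\{Q_a\}\triangle\{Q_b\}$, then $G$ has a Hamilton path from $a$ to $b$.
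\end{lemma}

\begin{proof}
Start at $a$, traverse the links in the order of an Euler trail from $Q_a$ to $Q_b$, and finish at $b$. Consecutive links are joined by an edge of a clique. Insert the unused vertices of each clique at one visit to that clique.
\end{proof}

Now let $V=V(G)$ be partitioned into at least two sets, called \emph{atoms}, and let $k>0$. A \emph{weighting} $x$ gives a nonnegative weight to each edge joining different atoms. We write $x(X,Y)$ for the total weight between disjoint sets $X$ and $Y$. The weighting is \emph{feasible} if
\begin{equation}\label{feas}
|S|+x\bigl(X\setminus S,\;V\setminus(X\cup S)\bigr)\ge k
\end{equation}
for every $S\subseteq V$ and every union of atoms $X\ne\emptyset,V$. A feasible weighting is \emph{minimal} if no single weight can be decreased without losing feasibility.

\begin{lemma}\label{weights}
{\rm(a)} If $x$ is minimal, then $x(v,A)\le1$ for every atom $A$ and every vertex $v\notin A$.

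{\rm(b)} If $G$ is $K_{1,r+1}$-free and $x$ is feasible with minimum total weight, then the edges at each vertex have total weight at most $r$.
\end{lemma}

\begin{proof}
For each atom add a new vertex, called its \emph{node}, joined to every vertex of the atom by an edge of weight $k$. For disjoint vertex sets $P,Q$ of the enlarged graph, let $f(P,Q)$ be the weight between $P$ and $Q$ plus the number of vertices outside $P\cup Q$. Call $(P,Q)$ a \emph{cut} if both sets contain a node and their union contains all nodes. Feasibility says that $f\ge k$ on all cuts. A cut is \emph{tight} if $f=k$. The inequality
\begin{equation}\label{sub}
f(P_1\cap P_2,Q_1\cup Q_2)+f(P_1\cup P_2,Q_1\cap Q_2)\le f(P_1,Q_1)+f(P_2,Q_2)
\end{equation}
holds for the contribution of each vertex and each edge separately.

Let $x$ be minimal, fix $v\in V$, and put $U=\{u\in V:x(uv)>0\}$. We first prove the following.

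\smallskip\noindent$(*)$ \emph{If $(P_1,Q_1)$ and $(P_2,Q_2)$ are tight, $v\in Q_1\cap Q_2$, and some $u\in U$ lies in $P_1\setminus Q_2$, then $(P_1\cup P_2,Q_1\cap Q_2)$ is a tight cut.}\smallskip

Suppose that both $P_1\cap Q_2$ and $Q_1\cap P_2$ contain nodes. Apply \eqref{sub} with $P_2$ and $Q_2$ interchanged. Both pairs on the left are cuts, and the edge $uv$ contributes only to the right. This gives $2k<2k$. Hence one of the two sets contains no node. It follows that $P_1\cap P_2$ and $Q_1\cap Q_2$ both contain nodes, and \eqref{sub} proves $(*)$.

Order the tight cuts $(P,Q)$ with $v\in Q$ and $P\cap U\ne\emptyset$ by enlarging $P$ and shrinking $Q$. Let $(P_i,Q_i)$, $1\le i\le t$, be the maximal ones, and put $U_i=U\cap P_i$. The sets $U_i$ cover $U$ by the minimality of $x$. By $(*)$, we have $U_i\subseteq Q_j$ for $i\ne j$. Since $f(P_i,Q_i\setminus\{v\})\ge k$, we also have $x(v,U_i)\le1$.

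No new edge joins $P_i$ to $Q_i$, since otherwise $f(P_i,Q_i)>k$. Therefore an atom that meets $U_i$ is disjoint from $Q_i$, and so meets no other $U_j$. This proves (a).

For (b), choose $u_i\in U_i$ for each $i$. These vertices lie in different atoms. Suppose that $u_1u_2\in E(G)$. Decrease $x(vu_1)$ and $x(vu_2)$ by a small amount, and increase $x(u_1u_2)$ by the same amount. The total weight decreases, so the value of some tight cut $(P,Q)$ decreases. Up to symmetry, this means that $v\in Q$, $u_1\in P$ and $u_2\notin Q$. By $(*)$ and maximality, $Q_1\subseteq Q$, contrary to $u_2\in Q_1$. Thus $u_1,\dots,u_t$ are pairwise nonadjacent neighbors of $v$. Hence $t\le r$, which proves (b).
\end{proof}

We use Chernoff's inequality and the symmetric Lov\'asz Local Lemma~\cite{AS}, and the following two tools.

\begin{theorem}[Beck and Fiala~\cite{BF}]\label{bf}
Suppose that each element of a finite set has a weight in $[0,1]$ and lies in at most $t$ members of a family of subsets, where $t\ge1$. The weights can be rounded to $0$ or $1$ so that the total weight of each member changes by less than $2t$.
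\end{theorem}

\begin{lemma}\label{trees}
Let $H_1,\dots,H_t$ be nonempty multigraphs, and assign to each edge $e$ a nonempty set $V(e)$ of size at most $m$. Suppose that, for all partitions $\mathcal P_i$ of $V(H_i)$ with $q=\sum_i(|\mathcal P_i|-1)\ge1$ and every set $S$ with $|S|\le2mq$, some edge $e$ joins different classes of some $\mathcal P_i$ and has $V(e)\cap S=\emptyset$. Then $H_1,\dots,H_t$ have spanning trees such that the sets $V(e)$ of all their edges are pairwise disjoint.
\end{lemma}

\begin{proof}
Let $\eta$ denote the topological connectivity of a simplicial complex plus two. Aharoni and Berger~\cite[Theorem~4.5]{AB} proved that a complex $\mathcal C$ on the ground set of a matroid contains a base if $\eta(\mathcal C-F)$ is at least the corank of $F$ for every flat $F$. For the independence complex of a graph, $\eta$ is at least half the total domination number; see~\cite{AB,Me}.

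The hypothesis implies that each $H_i$ is connected. Take the direct sum of their cycle matroids, and let two edges be in conflict if their sets meet. A flat of corank $q$ corresponds to partitions as in the statement. For any $2q$ edges, some edge outside the flat is in conflict with none of them. The two quoted results therefore give a base without conflicts.
\end{proof}

\section{Proof of the main theorem}

Let $r$ be sufficiently large, and put
\[
\gamma=r^{-1/40},\qquad k=(1+100\gamma)r.
\]
By Lemma~\ref{cliques}, we may assume that the given graph is $K_{1,r+1}$-free and is partitioned into cliques of order at least $2r$. Fix distinct vertices $a,b$ and delete them. From now on, $G$ denotes the remaining graph, $V=V(G)$, and $Q_a,Q_b$ are the remainders of the cliques of $a$ and $b$. Then $\kappa(G)\ge k$, and all cliques have order at least $k$. We find the links required by Lemma~\ref{links}. We may assume that there are at least two cliques.

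\subsection{Merging atoms}

Initially the atoms are the cliques. The weighting $x\equiv1$ is feasible. Indeed, if \eqref{feas} failed, fewer than $k$ vertices would cover all edges leaving $X$, and they would separate $G$. Choose a feasible weighting of minimum total weight.

We merge atoms in \emph{steps} until $V$ is the only atom. Before each step, decrease the weights between different atoms to obtain a minimal feasible weighting for the current partition. An edge keeps its weight from the step at which its ends are merged; this is its \emph{final weight}. By Lemma~\ref{weights}, at every step
\begin{equation}\label{caps}
x(v,A)\le1\ \text{ for all atoms $A\not\ni v$},\qquad x(v,V\setminus\{v\})\le r .
\end{equation}
The second inequality also holds for the final weights.

The \emph{degree} $x(A,V\setminus A)$ of an atom is at least $k$. An atom is \emph{low} if its degree is at most $\gamma^{-2}r$, and \emph{high} otherwise. A union of atoms is \emph{large} if it contains a high atom or at least $N=\lceil5\gamma^{-4}\rceil$ atoms, and \emph{small} otherwise. Define
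\[
\varphi(t)=\min\{t,\sqrt t\},\qquad \mu(X)=\sum_{v\notin X}\varphi\bigl(x(v,X)\bigr).
\]
The function $\varphi$ is concave and subadditive, and $\varphi^2$ is superadditive. If $s\ge1$, then $\varphi(t)\ge t/\sqrt s$ on $[0,s]$. There are two kinds of step.

\begin{itemize}
\item \emph{Pair step.} If two low atoms $A,B$ satisfy $x(A,B)\ge\gamma^{10}r$, merge them.
\item \emph{Cut step.} Otherwise, merge the atoms of an inclusion-minimal large set $Z$ with $\mu(Z)\le\gamma^{-2}r$.
\end{itemize}

\begin{claim}\label{c1}
In a cut step, $Z$ exists and contains at least two atoms. Moreover, $Z\setminus A$ is large for every low atom $A\subseteq Z$.
\end{claim}

\begin{proof}
If all atoms are low, there are more than $\gamma^{-10}$ of them, since no pair step is possible. Thus $V$ is large, and $\mu(V)=0$. By \eqref{caps}, the value of $\mu$ on a single atom is its degree, so $Z$ is not a single high atom.

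Let $X$ consist of exactly $N$ low atoms. Each of them sends weight at least $r-N\gamma^{10}r\ge r/2$ out of $X$, and $x(v,X)\le N$ for $v\notin X$. Hence $\mu(X)\ge\sqrt N\,r/2>\gamma^{-2}r$. Therefore $Z$ contains a high atom and another atom, or more than $N$ atoms.
\end{proof}

We name each step by the set $Z$ that it creates, and call the merged atoms its \emph{children}. Every atom other than $V$ is a child of exactly one step, and the words low and high refer to that step. When we discuss a step, $x$ and $\mu$ have their values at that step.

A vertex $u$ of an atom $X$ is \emph{light in $X$} if the edges from $u$ to $V\setminus X$ have total final weight less than $\gamma^{13}r$. Otherwise it is \emph{heavy in $X$}. The atoms containing $u$ are nested, so we have the following.

\begin{itemize}
\item[(L1)] The edges at $u$ that leave some atom in which $u$ is light have total final weight less than $\gamma^{13}r$. There is at most one step $Z$ such that $u$ is light in $Z$ but heavy in the child containing it.
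\end{itemize}
In a cut step, \eqref{caps} gives $x(Z,V\setminus Z)\le\sqrt r\,\mu(Z)$. Since $\gamma^{-15}\sqrt r=\gamma^5r$, we also have the following.
\begin{itemize}
\item[(L2)] At most $\gamma^{-15}$ vertices are heavy in any low atom. If $Z$ is a cut step, at most $\gamma^5r$ vertices are heavy in $Z$.
\end{itemize}

\subsection{Spokes}

Let $A$ be a low child of a cut step $Z$. A \emph{spoke} of $A$ is an ordered pair $(u,v)$ such that $x(uv)>0$, the vertex $u$ is light in $A$, and $v\in Z\setminus A$ is light in $Z$. It has weight $x(uv)\le1$, \emph{inner end} $u$ and \emph{outer end} $v$. Let $s(A)$ be the total weight of the spokes of $A$. By \eqref{caps} and (L2),
\begin{equation}\label{cost}
c(A):=\sum_{u\in A}\varphi\bigl(x(u,Z\setminus A)\bigr)\le s(A)+2\gamma^5r .
\end{equation}

A vertex $v$ is a \emph{center} of the cut step $Z$ if it is heavy in its child, light in $Z$, and the outer end of spokes of this step of total weight at least $\gamma^6r$. These spokes are called \emph{good}. By (L1), a vertex is a center of at most one step.

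The atom $A$ is \emph{exposed} if $x(A,V\setminus Z)\ge10\gamma r$. It is \emph{special} if it is exposed or its non-good spokes have weight at least $10\gamma r$. Otherwise it is \emph{ordinary}, and $w(A)$ denotes the weight of its good spokes. The \emph{support spokes} are all spokes of exposed atoms and the non-good spokes of the other special atoms.

\begin{claim}\label{c2}
{\rm(a)} If $A$ is ordinary, then $w(A)\ge(1+70\gamma)r$ and $c(A)\le2w(A)$.

{\rm(b)} The support spokes of a special atom have weight at least $\gamma^4r$.

{\rm(c)} The support spokes with a given outer end have weight at most $2\gamma^6r$, summed over all steps.
\end{claim}

\begin{proof}
Apply \eqref{feas} with $X=A$, taking for $S$ the vertices that are heavy in $A$ or in $Z$. This gives $s(A)+x(A,V\setminus Z)\ge k-2\gamma^5r$. Together with \eqref{cost}, it proves (a).

Part (b) needs proof only for an exposed atom $A$. Let $Y$ be the set of vertices $v\notin Z$ with $x(v,Z)\le\gamma^{-6}$. At most $\gamma^3\mu(Z)\le\gamma r$ vertices lie outside $Z\cup Y$. Hence $x(A,Y)\ge9\gamma r$ by \eqref{caps}. The slope of $\varphi$ on $[0,\gamma^{-6}]$ is at least $\gamma^3/2$, so
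\[
\mu(Z\setminus A)\le\mu(Z)-4\gamma^4r+c(A).
\]
By Claim~\ref{c1} and the minimality of $Z$, we have $\mu(Z\setminus A)>\mu(Z)$. Thus $c(A)>4\gamma^4r$, and (b) follows from \eqref{cost}.

Since $x(Z,Y)\le\gamma^{-3}\mu(Z)\le\gamma^{-5}r$, a step has at most $\gamma^{-6}$ exposed children. Now fix an outer end $v$. The steps in which $v$ is light in its child contribute less than $\gamma^{13}r$ to (c). At most one other step contributes. If $v$ is not a center of that step, its contribution is less than $\gamma^6r$. If $v$ is a center, only exposed atoms contribute, giving at most $\gamma^{-6}$.
\end{proof}

\subsection{Junctions and anchors}

Apply Theorem~\ref{bf} to the spokes of all steps, with the following sets:
\begin{itemize}
\item the good spokes of one atom, and the non-good spokes of one atom;
\item the spokes of one atom with a given outer end;
\item the spokes of one atom with outer end in a given child of the same step;
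\item the spokes with a given inner end;
\item the good spokes with a given outer end, and the non-good spokes with a given outer end;
\item the support spokes with a given outer end.
\end{itemize}
Each spoke lies in at most six sets. We obtain a family of \emph{retained} spokes such that the number of retained spokes in each set differs from its weight by less than $12$. In particular, an atom has at most $12$ retained spokes with the same outer end. By (L1), a vertex is the inner end of at most $2\gamma^{13}r$ retained spokes.

Put
\[
M=\gamma^{-12},\qquad p=M/r,\qquad L=\lceil1/\gamma\rceil,\qquad D=(1+10\gamma)M/L .
\]
High atoms, special atoms and the children of pair steps are declared \emph{cores}. Make the following choices independently.

\begin{itemize}
\item Each ordinary atom becomes a core with probability $\gamma^2$. Otherwise it is \emph{layered}, and receives a uniformly random layer in $\{1,\dots,L\}$.
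\item Each vertex becomes an \emph{entry} with probability $2\gamma$, and \emph{spare} with probability $\gamma$. Otherwise it receives a uniformly random layer in $\{0,\dots,L\}$. An entry \emph{selects} at most one retained spoke of which it is the inner end, each with probability $p/(2\gamma)$.
\end{itemize}
The last choice is possible because $2\gamma^{13}r\cdot p/(2\gamma)=1$. Each retained spoke is selected with probability $p$, and selected spokes have distinct inner ends.

\begin{claim}\label{c3}
There is an outcome with the following properties.

{\rm(a)} Each ordinary atom $A$ has at least $D$ selected good spokes with outer end in any given layer, and at least $\gamma p\,w(A)/2$ with spare outer end.

{\rm(b)} Among the selected good spokes ending at a given center, at most $D$ come from the atoms of any given layer, at most $2\gamma^2M$ come from ordinary cores, and at least one comes from a core. There are at most $2M$ in all.

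{\rm(c)} Each special atom has at least $\gamma^5M/2$ selected support spokes with spare outer end. Each vertex is the outer end of at most $3\gamma^6M$ selected support spokes.

{\rm(d)} At most $2\gamma^{10}M$ selected spokes go from one low child of a cut step to another.
\end{claim}

\begin{proof}
Each requirement concerns spokes of a single atom or spokes with a single outer end. First expose the choices of the outer ends, or of the atoms, that determine which retained spokes are counted. The number of counted spokes is a sum of independent terms, each at most $12$. Then expose the inner ends. Their choices are independent of those already exposed, and each inner end contributes at most one selected spoke.

By Claim~\ref{c2} and \eqref{caps}, the expectations in the two requirements involving $D$ are at least $(1+60\gamma)M/L$ and at most $(1+\gamma)M/L$, respectively. Here $M/L=\Theta(\gamma^{-11})$. The expected number of selected good spokes from cores to a given center is at least $\gamma^8M/2=\gamma^{-4}/2$. In every other requirement, the stated bound is at least $\gamma^{-2}$, and the expectation lies on the correct side of it by a constant factor. For (d), this uses that no pair step was possible.

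Applying Chernoff's inequality at both exposures, we see that each requirement fails with probability at most $\exp(-\Omega(\gamma^{-2}))=\exp(-\Omega(r^{1/20}))$. We ignore requirements that involve no retained spoke. Every vertex and every low atom is involved in $r^{O(1)}$ retained spokes, and each spoke in $O(L)$ requirements. Thus each requirement shares variables with $r^{O(1)}$ others, and the Local Lemma applies.
\end{proof}

Fix such an outcome. For each center $v$, fix a selected good spoke $(u_v,v)$ from a core. Note that every step has a core child: if it has a layered child, then it has a center, and Claim~\ref{c3}(b) applies.

For $1\le j\le L$ and $i\in\{j-1,j\}$, the selected good spokes form a bipartite multigraph between the atoms of layer $j$ and the centers of layer $i$. The atoms have degree at least $D$ and the centers at most $D$. By Hall's theorem, it has a matching covering the atoms. Hence every atom of layer $j$ is matched to an \emph{attaching center} in layer $j-1$ and to a \emph{parity center} in layer $j$. A center has each of these two roles for at most one atom.

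The \emph{junction} of a matched center $v$ consists of $v$, $u_v$, and the inner ends of its one or two matching spokes. It \emph{serves} the atoms of those spokes, which are children of the same step. Junctions are pairwise disjoint and have at most four vertices.

An \emph{anchor} of a layered atom $A$ is a link $u\,v\,u_v$, where $(u,v)$ is a selected good spoke of $A$ and $v$ is spare. It joins $A$ to a core of the same step. Anchors with different middle vertices are disjoint, and each vertex lies in at most $2M$ anchors. A selected spoke with spare outer end has neither end in a junction. In particular, anchors are disjoint from junctions.

\subsection{Connecting the cores}

For each step $Z$, form $G_Z$ from $G[Z]$ by adding a node for each child, adjacent to all vertices of that child. A \emph{route} is a path in $G_Z$ between two core nodes that contains at most $10$ vertices of $G$. Deleting the nodes splits a route into links. These links have one end in each of the two terminal cores, and two ends in each other child whose node is on the route.

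A route may meet junctions, possibly of other steps. A \emph{package} consists of a route together with one anchor for each pair $(J,A)$, where $J$ is a junction meeting the route and $A$ is an atom served by $J$. We require these anchors to be disjoint from one another and from the route. A package contains at most $70$ vertices of $G$.

Let $H_Z$ be the multigraph on the cores of $Z$ that has one edge for each package whose route belongs to $G_Z$. This edge joins the ends of the route.

\begin{claim}\label{c4}
We can choose two spanning trees in every $H_Z$ so that all packages in all these trees are pairwise vertex-disjoint in $G$.
\end{claim}

\begin{proof}
Apply Lemma~\ref{trees} to two copies of each $H_Z$, with $m=70$. Suppose that its hypothesis fails for some partitions and some $S\subseteq V$. For each $Z$, keep the one of its two partitions that has more classes, say $n_Z$ classes. Put $q'=\sum_Z(n_Z-1)$. Then
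\begin{equation}\label{S}
q'\ge1\qquad\text{and}\qquad |S|\le280q'.
\end{equation}

Call a layered atom \emph{blocked} if it does not have $100$ disjoint anchors avoiding $S$. At most $1200$ anchors of a blocked atom $B$ avoid $S$. By Claim~\ref{c3}(a), at least $\gamma p\,w(B)/3$ of its anchors therefore meet $S$. Hence
\begin{equation}\label{blocked}
\sum_{B\text{ blocked}}w(B)\le6r|S|/\gamma ,
\end{equation}
and there are at most $6|S|/\gamma$ blocked atoms. Let $S'$ consist of $S$ and all vertices of junctions that serve a blocked atom. Then $|S'|\le50|S|/\gamma$.

A route avoiding $S'$ meets only junctions that serve unblocked atoms. It extends greedily to a package avoiding $S$. By our assumption, its ends are therefore in the same class.

For each unblocked layered atom, fix an anchor avoiding $S$. This anchor also avoids $S'$. Add the atom to the class of the core at the other end of the anchor. From now on, we regard each class as the union of its atoms. In every step $Z$ the following hold.

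\begin{itemize}
\item[(E1)] No edge of $G[Z]-S'$ joins two different classes.
\item[(E2)] The edges of $G[Z]-S'$ join a given blocked child to at most one class.
\end{itemize}
Indeed, otherwise one or two such edges and at most two fixed anchors would give a walk in $G_Z$ between cores of different classes. It would avoid $S'$ and use at most $10$ vertices of $G$, so it would contain a route avoiding $S'$.

We now bound $q'$, considering only steps with $n_Z\ge2$.

\medskip\noindent\emph{Pair steps.} By (E1), every edge between the two children meets $S'$. By \eqref{caps} and (L2), the edges whose ends are both light in their children have weight at least $\gamma^{10}r-2\gamma^{-15}\ge\gamma^{10}r/2$. By (L1), each vertex meets such edges of weight at most $\gamma^{13}r$ over all steps. So there are at most $2\gamma^3|S'|\le\gamma|S|$ of these steps.

\medskip\noindent\emph{Large classes in cut steps.} For a class $K$ of $Z$, write $\mu(K)=\mu_{\rm out}(K)+\mu_{\rm in}(K)$, where the two sums are over $v\notin Z$ and $v\in Z\setminus K$. By the triangle inequality in $\ell_2$ and the superadditivity of $\varphi^2$,
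\[
\Bigl(\sum_K\mu_{\rm out}(K)^2\Bigr)^{1/2}\le\sum_{v\notin Z}\Bigl(\sum_K\varphi\bigl(x(v,K)\bigr)^2\Bigr)^{1/2}\le\mu(Z)\le\gamma^{-2}r .
\]
A large class is a proper subset of $Z$, so it has $\mu(K)>\gamma^{-2}r$. Hence all large classes of $Z$, with at most one exception, satisfy $\mu_{\rm in}(K)\ge\gamma^{-2}r/4$.

We bound the sum of $\mu_{\rm in}(K)$ over all classes of all cut steps, using the subadditivity of $\varphi$. The edges meeting $S'$ contribute at most $2r|S'|$, because each edge is counted only at the step that merges its ends. By (E1), the remaining edges join classes to blocked atoms. By (E2) and Claim~\ref{c2}(a), a blocked atom $B$ contributes at most $c(B)\le2w(B)$. By \eqref{blocked}, the sum is at most $112r|S|/\gamma$. Thus, apart from at most one class per step, there are at most $448\gamma|S|$ large classes.

\medskip\noindent\emph{Small classes in cut steps.} Choose a core $C$ in each small class $K$. It is low. Consider its selected spokes with spare outer end, taking the good ones if $C$ is ordinary and the support spokes if $C$ is special. There are at least $\gamma M/2$ of them in the first case, and at least $\gamma^5M/2$ in the second.

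Over all steps, a vertex meets at most $2\gamma^2M$ such spokes of the first type and at most $3\gamma^6M$ of the second. So there are at most $(8\gamma+12\gamma)|S|$ small classes for which at least half of these spokes meet $S$.

For any other small class, at least $\gamma^5M/4$ of the spokes avoid $S$. Their ends lie in no junction, so they avoid $S'$. By (E1), they end in $K$ or in blocked atoms, and all these atoms are low. By Claim~\ref{c3}(d), they reach at least $\gamma^{-5}/8$ atoms. At least $\gamma^{-5}/8-N\ge\gamma^{-2}$ of those atoms are blocked. By (E2), a blocked atom is counted for only one class. There are therefore at most $6\gamma|S|$ such classes.

\medskip
Adding these bounds gives $q'\le475\gamma|S|$. This contradicts \eqref{S} for large $r$.
\end{proof}

\subsection{Choosing the links}

Fix the trees of Claim~\ref{c4}. A junction is \emph{damaged} if it meets one of their routes. For each damaged junction, fix one package whose route meets it. This package provides an anchor for each atom served by the junction. The routes, these anchors and the undamaged junctions are pairwise disjoint.

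Call an atom \emph{balanced} if the number of ends of chosen links in it has the same parity as the number of members of $\{Q_a\}\triangle\{Q_b\}$ contained in it. Before any link is chosen, $V$ is balanced. We process the steps in reverse order.

\begin{claim}\label{c5}
Suppose that $Z$ is balanced. Using only the trees of $Z$ and the junctions of $Z$ or their replacement anchors, we can choose links with both ends in $Z$ that connect all children of $Z$ and make every child balanced.
\end{claim}

\begin{proof}
Choose all links in the routes of the first tree. They connect the cores.

Consider a junction of $Z$, with center $v$. Let $A'$ be the atom for which $v$ is the attaching center, and $A$ the atom for which it is the parity center, if these exist. Let $u'$ and $u$ be the inner ends of their matching spokes. We proceed as follows.
\begin{itemize}
\item If the junction is undamaged and both atoms exist, choose either $u'vu_v$ or $u'vu$.
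\item If it is undamaged and only $A'$ exists, choose $u'vu_v$.
\item If it is undamaged and only $A$ exists, choose either $uvu_v$ or no link.
\item If it is damaged, choose the anchor of $A'$ if $A'$ exists. The anchor of $A$, if $A$ exists, may be chosen or omitted.
\end{itemize}
Whichever options are taken, each layered atom is joined to a core or to an atom of the preceding layer. Thus all children are connected.

Each layered atom $A$ has exactly one parity center. Changing the option there changes the parity at $A$ and at one core, and at no other child. We can therefore balance all layered atoms.

Since $Z$ is balanced, the number of unbalanced cores is now even. The second tree has a set of edges whose odd-degree vertices are exactly these cores. Choose the links in the corresponding routes. A route changes the parity only at its two terminal cores, so every child becomes balanced.
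\end{proof}

Links chosen at $Z$ have both ends in $Z$. They do not change the parity at $Z$, at an atom containing $Z$, or at an atom disjoint from $Z$. Hence Claim~\ref{c5} can be applied to all steps in reverse order, and at the end every clique is balanced.

The chosen links are vertex-disjoint. By induction on the steps in their original order, they connect all cliques in each atom, and hence all cliques of $G$. Lemma~\ref{links} gives a Hamilton path from $a$ to $b$. This proves Theorem~\ref{main}. \qed

\end{document}
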